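# Boundary regularity at almost every point for nonlocal Schrödinger equations with measurable kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundary behaviour of weak solutions to nonlocal Schrödinger equations whose kernel is symmetric, comparable to $|x-y|^{-N-2s}$, and merely measurable. For such kernels only a small Hölder exponent was known. We prove that, outside a null set of points depending only on the kernel, every solution in every $C^1$ domain vanishes at the boundary at least to the order $s$ of the fractional Laplacian. The points where the order can be at most $\alpha<s$ form a set of Hausdorff dimension at most $N-2(s-\alpha)$, and this bound is attained. Behind these results is a two-sided formula: along the translates of a Lipschitz graph, $(u/d^s)^2$ is comparable to the density of a single doubling measure. This measure can be singular, and then Hopf's lemma fails almost everywhere. The proofs rest on the supermodularity of the torsional rigidity.

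## 1. Introduction

Fix $N\ge1$, $s\in(0,1)$ and $\kappa\in(0,1]$. Let $\mathscr K(\kappa)$ be the class of measurable kernels such that
$$K(x,y)=K(y,x),\qquad \kappa\le K(x,y)|x-y|^{N+2s}\le\kappa^{-1}.\tag{1.1}$$
The operator $\mathcal L_K$ is defined by the form
$$\mathcal E(u,v)=\frac12\iint (u(x)-u(y))(v(x)-v(y))K(x,y)\,dx\,dy .$$
We ask how fast a weak solution of
$$\mathcal L_Ku+Vu=f\ \text{ in }\Omega\cap B_1(z),\qquad u=0\ \text{ in }B_1(z)\setminus\Omega\tag{1.2}$$
vanishes at a point $z\in\partial\Omega$.

Let $d$ be the distance to the complement of $\Omega$. For the fractional Laplacian and for stable operators, the rate is $d^s$, by the work of Ros-Oton and Serra [RS1, RS2] and Grubb [G]. Fall [F] treated $x$-dependent kernels and entries in Morrey spaces. He obtained the exponent $s-\varepsilon$ in $C^1$ domains for uniformly continuous coefficients, and Hölder estimates for $u/d^s$ under stronger hypotheses. The optimal $C^s$ estimate and Hopf's lemma were later proved by Ros-Oton and Weidner [RW] for all translation invariant kernels in $\mathscr K(\kappa)$, and by Kim and Weidner [KW] for Hölder continuous coefficients. In Lipschitz domains, Colombo, Fernández-Real and Ros-Oton [CFR] developed an $L^2$ theory for stable operators by means of a Pohozaev identity.

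In all these results the kernel is translation invariant, or becomes so under blow-up. Under (1.1) alone, one has Hölder continuity with a small exponent depending on $\kappa$ [K, DKP, KKP], and the boundary Harnack principle [CC]. One cannot appeal to Lebesgue points of the coefficients, as one would for a second order equation. The diagonal is a null set, and $K(x,y)|x-y|^{N+2s}$ may oscillate at all scales near every one of its points. We show that the exponent $s$ nevertheless survives for every kernel in $\mathscr K(\kappa)$.

We use the spaces of [F], with norms
$$\|f\|_{\mathcal M_\beta}=\sup_{x,\ r\le1}r^{\beta-N}\int_{B_r(x)}|f|,\qquad \|u\|_{\mathcal L^1_s}=\int\frac{|u(x)|}{1+|x|^{N+2s}}\,dx .$$
A *solution at $z$* is a weak solution $u\in H^s(B_1(z))\cap L^\infty(B_1(z))\cap\mathcal L^1_s$ of (1.2), with $V,f\in\mathcal M_\beta$ for some $\beta\in[0,s)$. This allows $V,f\in L^p$ with $p>N/s$. We put
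$$\mathcal N=(1+\|V\|_{\mathcal M_\beta})\|u\|_{L^\infty(B_1(z))}+\|u\|_{\mathcal L^1_s}+\|f\|_{\mathcal M_\beta}.$$
We call $\Omega$ *flat from outside at $z$*, with normal $\nu\in S^{N-1}$, if
$$\Omega\cap B_r(z)\subset\{x:(x-z)\cdot\nu>-r\omega(r)\}\qquad\text{with }\omega(r)\to0\text{ as }r\to0.\tag{1.3}$$
This holds at each boundary point of a $C^1$ domain. In a $C^{1,\gamma}$ domain it holds with $\omega(r)=Cr^\gamma$.

**Theorem 1.1.** *Let $K\in\mathscr K(\kappa)$. There is a set $Z\subset B_1$ of Lebesgue measure zero, depending only on $K$, with the following property. Let $z\in B_1\setminus Z$, let $\Omega$ be any open set flat from outside at $z$, and let $u$ be any solution at $z$. Then, in $B_1(z)$:*

*(i) $|u(x)|\le C_\varepsilon|x-z|^{s-\varepsilon}$ for every $\varepsilon>0$.*

*(ii) If $\omega(r)=O(r^\gamma)$ for some $\gamma>0$, then $|u(x)|\le C|x-z|^s\log^{p_0}(2/|x-z|)$, with $p_0=p_0(N,s,\kappa)$.*

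*Moreover, for each $\nu$ there is a null set $Z^\nu$, depending only on $K$ and $\nu$, such that (ii) holds without the logarithm when $z\in B_1\setminus Z^\nu$ and the normal is $\nu$.*

The constants may depend on $z$, $\Omega$ and $u$. Since $\mathscr K(\kappa)$ is invariant under translations, $B_1$ can be replaced by $\mathbb R^N$. By the coarea formula, for any Lipschitz function $\phi$ and almost every $t$, part (i) applies to $\Omega=\{\phi>t\}$ at $\mathcal H^{N-1}$-almost every boundary point. This covers almost every inner parallel set of an arbitrary open set.

To measure the exceptional set, define the vanishing order
$$\operatorname{ord}_zu=\liminf_{r\to0}\frac{\log\sup_{B_r(z)}|u|}{\log r}.$$
Let $Z_\alpha$ be the set of $z\in B_1$ for which some $\Omega$, flat from outside at $z$, carries a solution at $z$ with $\operatorname{ord}_zu\le\alpha$.

**Theorem 1.2.** *For every $K\in\mathscr K(\kappa)$ and $\alpha\in(0,s)$, we have $\dim_HZ_\alpha\le N-2(s-\alpha)$. If this number is negative, $Z_\alpha$ is empty.*

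### 1.1. Lipschitz domains and the boundary measure

Let $\varphi:\mathbb R^{N-1}\to\mathbb R$ be Lipschitz with $\varphi(0)=0$, and put $\Omega_t=\{x_N>\varphi(x')+t\}$. Let $\mathcal Q=\{(z',t):|z'|<1,\ |t|<1\}$. To $\zeta=(z',t)\in\mathcal Q$ we associate the point $z=(z',\varphi(z')+t)\in\partial\Omega_t$. In the next two theorems, the constants depend only on $N,s,\kappa,\beta$ and the Lipschitz constant of $\varphi$.

**Theorem 1.3.** *Let $K\in\mathscr K(\kappa)$. There is a function $\Lambda:\mathcal Q\to[0,\infty]$, depending only on $K$ and $\varphi$, with $|\{\Lambda>\lambda\}|\le C\lambda^{-2}$ for all $\lambda>0$, such that every solution at $z$ in $\Omega_t$ satisfies*
$$|u(x)|\le C\Lambda(\zeta)\,\mathcal N\,|x-z|^s\qquad\text{in }B_1(z).$$
*In particular, for almost every $t$, the function $\Lambda(\cdot,t)$ belongs to $L^q$ for all $q<2$.*

The next result gives the boundary behaviour at every point, including the exceptional ones.

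**Theorem 1.4.** *Let $K\in\mathscr K(\kappa)$. There is a measure $\mu$ on $\mathbb R^N$, depending only on $K$ and $\varphi$, with the following properties for all $\zeta\in\mathcal Q$.*

*(i) $c\le\mu(B_{1/2}(\zeta))\le\mu(\mathbb R^N)\le C$, and $\mu(B_{2r}(\zeta))\le C\mu(B_r(\zeta))$ for $r\le1/2$.*

*(ii) If $u\ge0$ is a solution at $z$ in $\Omega_t$ with $V=f=0$, then*
$$\frac{u(z+re_N)}{r^s}\asymp\|u\|_{\mathcal L^1_s}\left(\frac{\mu(B_r(\zeta))}{r^N}\right)^{1/2}\qquad\text{for }0<r\le c.\tag{1.4}$$

Integrating the square of (1.4) in $\zeta$ gives a conservation law. For normalized solutions, the quadratic mean of $u/d^s$ is of order one at every scale, whatever the kernel. Hence no kernel improves the exponent $s$ uniformly. Hopf's lower bound $u(z+re_N)\ge c_zr^s$ holds at $\mu$-almost every point. At Lebesgue-almost every point, either $u(z+re_N)\asymp r^s$ or $u(z+re_N)=o(r^s)$, according as $d\mu/d\zeta$ is positive or zero. If $K$ is translation invariant and $\varphi=0$, then (1.4) forces $\mu(B_r(\zeta))\asymp r^N$, and one recovers the half-space estimate of [RW].

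The lower bound cannot be expected almost everywhere, and Theorem 1.2 is sharp.

**Theorem 1.5.** *For every $\varepsilon\in(0,1)$ there are a symmetric kernel with $1\le K(x,y)|x-y|^{N+2s}\le1+\varepsilon$ and a number $\sigma>0$ such that the following hold.*

*(i) For almost every $z\in B_1$, every $\Omega$ flat from outside at $z$, and every solution at $z$ with $V,f\in L^\infty$, we have $\operatorname{ord}_zu\ge s+\sigma$.*

*(ii) There is $\alpha\in(0,s)$ with $\dim_HZ_\alpha=N-2(s-\alpha)$.*

We do not know whether the logarithm in Theorem 1.1(ii) is needed, nor exactly which doubling measures occur in Theorem 1.4.

The proofs use no blow-up. Attaching a cube of side $r$ to a domain increases its torsional rigidity by about $r^{N-2s}w^2$, where $w$ is the size of the torsion function near the cube. This is a rough form of Hadamard's formula (see [DFW] for the fractional Laplacian), and it holds for measurable kernels. We build the domain cube by cube, from top to bottom, and assign to each cube the increase it produces. The torsional rigidity is supermodular, which is the counterpart of Choquet's strong subadditivity of capacity [Ch]. As a result, these increments are consistent across scales and converge to $\mu$.

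The construction is the greedy one of Edmonds [E] and Shapley [S]. Formula (1.4) is analogous to the comparison of Green function and elliptic measure in [CFMS], except that $\mu$ lives in $\mathbb R^N$ and the relation is quadratic. The use of monotone families to prove generic regularity is familiar from free boundary problems [FRS]. Theorem 1.5 is in the spirit of the singular elliptic measures of [CFK].

Section 2 contains notation and basic estimates. Section 3 compares growth rates in nearby domains, and Section 4 constructs $\mu$. The main results are proved in Section 5. Three technical lemmas are proved in the Appendix.

## 2. Notations and preliminary results

We write $r_k=2^{-k}$, and suprema are essential suprema. Unless stated otherwise, $c$ and $C$ depend only on $N,s,\kappa$. For a bounded measurable set $S$, let
$$X(S)=\{\psi\in H^s(\mathbb R^N):\psi=0\text{ a.e. off }S\}.$$
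We say that $\mathcal L_Kv\le g$ in $S$ if $\mathcal E(v,\psi)\le\int g\psi$ for all bounded nonnegative $\psi\in X(S)$. Here $v$ is always in $\mathcal L^1_s$, and in $H^s\cap L^\infty$ near the closed ball under consideration. Equation (1.2) is understood in this sense in $\Omega\cap B_\rho(z)$ for all $\rho<1$. When $\partial\Omega$ is continuous, translating and mollifying shows that this is the usual notion, with test functions in $C_c^\infty$. Where point values appear, we use the continuous representative [K].

If $v_+\in X(S)$, then
$$\mathcal E(v,v_+)=\mathcal E(v_+,v_+)+\iint v_+(x)v_-(y)K(x,y)\,dx\,dy.\tag{2.1}$$
This gives the comparison principle: if $\mathcal L_Kv\le0$ in $S$ and $v\le0$ off $S$, then $v\le0$.

The *torsion function* $w_S\in X(S)$ solves $\mathcal L_Kw_S=1$ in $S$. The *torsional rigidity* is
$$T(S)=\int w_S=\max_{\psi\in X(S)}J(\psi),\qquad J(\psi)=2\int\psi-\mathcal E(\psi,\psi).$$
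By comparison, and by (2.1) applied to $w_{S'}-Cr^{2s}$,
$$0\le w_S\le w_{S'}\le Cr^{2s}\qquad\text{if }S\subset S'\subset B_r(z).\tag{2.2}$$
We measure size at scale $r$ by
$$I(v;z,r)=\int\frac{v_+(y)\,dy}{(r+|y-z|)^{N+2s}},\qquad\Phi_S(z,r)=1+I(w_S;z,r).$$
The quantity $\Phi_S(z,r)$ increases with $S$ and decreases with $r$. It changes by a bounded factor if $r$ changes by a bounded factor or $z$ moves by $O(r)$.

The first two lemmas are a form of the boundary Harnack principle, compare [BKK, CC]. The third is the usual boundary Hölder estimate, compare [KKP]. For completeness, Lemmas 2.1, 2.3 and 2.4 are proved in the Appendix.

**Lemma 2.1.** *Let $S$ be measurable and $a\ge0$. Suppose that $\mathcal L_Kv\le a$ in $S\cap B_r(z)$ and $v\le0$ in $B_r(z)\setminus S$. Then*
$$v\le C\big(a+I(v;z,r)\big)\,w_{S\cap B_r(z)}\qquad\text{in }B_{r/2}(z).$$

Taking $v=w_S$, and then $v=1$, we obtain
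$$\sup_{B_r(z)}w_S\le Cr^{2s}\Phi_S(z,r),\qquad w_{B_r(z)}\ge cr^{2s}\ \text{ in }B_{r/2}(z).\tag{2.3}$$

**Lemma 2.2.** *Let $B=B_r(z)$. If $v\ge0$ in $\mathbb R^N$ and $\mathcal L_Kv\ge a\ge0$ in $S\cap B$, then*
$$v\ge\big(a+\kappa I(v1_{B^c};z,r)\big)\,w_{S\cap B}.$$

*Proof.* Let $b$ be the factor in brackets, and put $g=bw_{S\cap B}-v$. Then $g_+\in X(S\cap B)$ and $g_-=v$ off $B$. By (2.1),
$$\mathcal E(g_+,g_+)+(b-a)\int g_+\le\mathcal E(g,g_+)\le(b-a)\int g_+ .$$
Hence $g_+=0$. ∎

**Lemma 2.3.** *There is $\delta=\delta(N,s,\kappa)\in(0,s)$ such that, if $P$ is a half-space, $\xi\in\partial P$ and $\rho\le R$, then $w_{P\cap B_R(\xi)}\le CR^{2s}(\rho/R)^\delta$ in $B_\rho(\xi)$.*

**Lemma 2.4.** *Let $S\subset B_\rho(z)$ with $\rho\le1$, and let $0\le g\in\mathcal M_\beta$ with $0\le\beta<2s$. Then $\mathcal L_Kv=g$ in $S$ has a solution $v=G_Sg\in X(S)$ with $0\le v\le C_\beta\rho^{2s-\beta}\|g\|_{\mathcal M_\beta}$.*

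## 3. Growth estimates at the boundary

**Lemma 3.1.** *Let $S\supset B_{3r}(z)\cap\{x_N>z_N\}$. Suppose that $v\ge0$ in $\mathbb R^N$ and $\mathcal L_Kv\ge a\ge0$ in $S\cap B_{3r}(z)$. With $\Theta=a+I(v;z,r)$, we have*
$$v\ge cr^{2s}\Theta\ \text{ in }B_{r/4}(z+re_N),\qquad v\ge c\,\Theta\,w_{S\cap B_r(z)}\ \text{ in }\mathbb R^N.$$

*Proof.* For $i=1,2$, let $B^i=B_{r/2}(z+ire_N)$ and $\Theta_i=a+I(v1_{(B^i)^c};z,r)$. Lemma 2.2 and (2.3) give $v\ge cr^{2s}\Theta_i$ in $B_{r/4}(z+ire_N)$. The balls $B^1$ and $B^2$ are disjoint, so this implies $\Theta_1\asymp\Theta_2$. Since $\Theta\le\Theta_1+\Theta_2$, both are comparable to $\Theta$, which proves the first estimate. As $B^2$ does not meet $B_r(z)$, we also get $I(v1_{B_r(z)^c};z,r)\ge c\Theta$. Lemma 2.2 gives the second estimate. ∎

From now on, $D=(-16,16)^N$ and $D_t=D\cap\{x_N>t\}$. We write
$$\Phi(z,r)=\Phi_{D_{z_N}}(z,r)$$
for the quantity associated with the half-space through $z$. The next proposition shows that it is stable under perturbations of the domain, although the kernel has no regularity.

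**Proposition 3.2.** *There is $\omega_0=\omega_0(N,s,\kappa)\in(0,1/8)$ with the following property. Let $z\in B_8$, $n\ge0$ and $D_{z_N}\subset S\subset D$. Suppose that*
$$S\cap B_{2r_k}(z)\subset\{x_N>z_N-\omega_kr_k\},\qquad0\le\omega_k\le\omega_0,\qquad\text{for }0\le k\le n.$$
*Then*
$$\Phi_S(z,r_n)\le C\exp\Big(C\sum_{k=0}^n\omega_k^\delta\Big)\,\Phi(z,r_n).$$

*Proof.* All balls are centred at $z$ unless indicated. We enlarge $H=D_{z_N}$ one scale at a time. Put $S_k=H\cup(S\setminus B_{r_k})$ for $k\le n$, and $S_{n+1}=S$. Write $v_k=w_{S_k}$ and $\Phi_k(r)=\Phi_{S_k}(z,r)$.

We have $v_0\le C$ everywhere. By Lemma 2.1, $v_0\le Cw_{H\cap B_1}\le Cw_H$ in $B_{1/2}$. Thus $\Phi_0(r_n)\le C\Phi(z,r_n)$.

Fix $k\le n$. The function $g=v_{k+1}-v_k\ge0$ solves $\mathcal L_Kg=0$ in $S_k$. Off $S_k$, it equals $v_{k+1}$ on $S_{k+1}\setminus S_k$ and zero elsewhere.

Each point of $S_{k+1}\setminus S_k$ lies in $B_{r_k}$, within distance $\omega_kr_k$ of a point $\xi$ of the plane $\{x_N=z_N-\omega_kr_k\}$. Apply Lemma 2.1 to $v_{k+1}$ in $B_{r_k/2}(\xi)$, and then Lemma 2.3. This bounds $g$ on $S_{k+1}\setminus S_k$. By comparison, the same bound holds everywhere:
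$$g\le C\omega_k^\delta r_k^{2s}\Phi_{k+1}(r_k).$$
It follows that $\Phi_{k+1}(r_k)\le\Phi_k(r_k)+C\omega_k^\delta\Phi_{k+1}(r_k)$. For $\omega_0$ small, we conclude that
$$\Phi_{k+1}(r_k)\le2\Phi_k(r_k),\qquad g\le C\omega_k^\delta r_k^{2s}\Phi_k(r_k).\tag{3.1}$$

Now let $k<n$. Then $g=0$ in $B_{r_{k+1}}\setminus H$. Lemma 2.1, followed by Lemma 3.1 for $v_k$, gives
$$g\le C\omega_k^\delta\,\Phi_k(r_k)\,w_{H\cap B_{r_{k+1}}}\le C\omega_k^\delta v_k\qquad\text{in }B_{r_{k+2}}.$$
Using (3.1) outside this ball, we find
$$I(g;z,r_n)\le C\omega_k^\delta\big(\Phi_k(r_n)+\Phi_k(r_k)\big)\le C\omega_k^\delta\Phi_k(r_n).$$
So $\Phi_{k+1}(r_n)\le(1+C\omega_k^\delta)\Phi_k(r_n)$. Multiply these inequalities over $k<n$, and use (3.1) for $k=n$. ∎

**Corollary 3.3.** *If $z,\tilde z\in B_8$ and $|z-\tilde z|\le r\le1$, then $\Phi(\tilde z,r)\asymp\Phi(z,r)$.*

*Proof.* Assume that $\tilde z_N\le z_N$. Then $\Phi(z,r)\le C\Phi(\tilde z,r)$ by monotonicity. If $r>\omega_0$, both quantities are comparable to $1$. Otherwise, apply Proposition 3.2 with $S=D_{\tilde z_N}$, with $\omega_k=r/r_k$, and with the largest $n$ such that $\omega_n\le\omega_0$. Then $r_n\asymp r$ and $\sum_k\omega_k^\delta\le C$, which gives the reverse inequality. ∎

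## 4. The boundary measure

**Lemma 4.1.** *If $A\subset A'$ and $E\cap A'=\emptyset$, then*
$$T(A\cup E)-T(A)\le T(A'\cup E)-T(A').$$

*Proof.* Let $u=w_{A\cup E}$ and $v=w_{A'}$. Then $\max(u,v)\in X(A'\cup E)$ and $\min(u,v)\in X(A)$. Since $K\ge0$,
$$J(\max(u,v))+J(\min(u,v))\ge J(u)+J(v).$$
The claim follows from the variational characterization of $T$. ∎

**Lemma 4.2.** *Let $Q$ be a cube with centre $z$ and side $r$, disjoint from $S$. Then*
$$cr^{N+2s}\Phi_S(z,r)^2\le T(S\cup Q)-T(S)\le Cr^{N+2s}\Phi_{S\cup Q}(z,r)^2 .$$

*Proof.* Take a nonnegative $\eta\in C_c^\infty(Q)$ with $\int\eta\ge cr^N$ and $\mathcal E(\eta,\eta)\le Cr^{N-2s}$. Since $\eta w_S=0$,
$$J(w_S+t\eta)=T(S)+2t\int\eta(x)\Big(1+\int w_S(y)K(x,y)\,dy\Big)dx-t^2\mathcal E(\eta,\eta).$$
The outer integral is at least $cr^N\Phi_S(z,r)$. Optimizing in $t$ gives the lower bound.

For the upper bound, let $w=w_{S\cup Q}$. Take a cutoff $\eta$, equal to $1$ on $Q$ and supported in $B_{\sqrt Nr}(z)$, with $|\nabla\eta|\le C/r$. Then $w-w\eta\in X(S)$, so
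$$T(S)\ge J(w-w\eta)=T(S\cup Q)-\mathcal E(w\eta,w\eta).$$
For any $v$ we have the identity
$$\mathcal E(v\eta,v\eta)=\mathcal E(v,v\eta^2)+\frac12\iint v(x)v(y)(\eta(x)-\eta(y))^2K(x,y)\,dx\,dy.\tag{4.1}$$
Here $\mathcal E(w,w\eta^2)=\int w\eta^2$. By (2.3), $w\le Cr^{2s}\Phi_{S\cup Q}(z,r)$ in $B_{2\sqrt Nr}(z)$. Splitting the double integral according to whether both points lie in this ball, we get $\mathcal E(w\eta,w\eta)\le Cr^{N+2s}\Phi_{S\cup Q}(z,r)^2$. ∎

**Proposition 4.3.** *There is a measure $\mu$ with $\mu(\mathbb R^N)\le C$ such that*
$$\varrho(z,r):=\frac{\mu(B_r(z))}{r^N}\asymp r^{2s}\Phi(z,r)^2\qquad\text{for all }z\in B_4,\ r\le1.\tag{4.2}$$

*Proof.* We ignore Lebesgue null sets. Divide $D$ into dyadic cubes $E_1,E_2,\dots$ of side $r_n$, listed so that their heights do not increase. Put $S_0=\emptyset$ and $S_i=E_1\cup\dots\cup E_i$. Let $\mu^n$ have constant density on each $E_i$, with
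$$\mu^n(E_i)=T(S_i)-T(S_{i-1}).$$
Its total mass is $T(D)\le C$.

Let $Q\subset B_7$ be a dyadic cube with centre $z_Q$ and side $\ell\in[r_n,1]$. Let its top and bottom lie at heights $t^+$ and $t^-$. If $E_i\subset Q$, the ordering gives
$$D_{t^+}\cup(S_{i-1}\cap Q)\ \subset\ S_{i-1}\ \subset\ (D_{t^-}\setminus Q)\cup(S_{i-1}\cap Q),$$
and $E_i$ is disjoint from these three sets. By Lemma 4.1, $\mu^n(E_i)$ lies between the increments of $T$ obtained by adding $E_i$ to the first set and to the third. Summed over all $E_i\subset Q$, both bounds telescope:
$$T(D_{t^+}\cup Q)-T(D_{t^+})\le\mu^n(Q)\le T(D_{t^-})-T(D_{t^-}\setminus Q).$$
Lemma 4.2 and Corollary 3.3 now give
$$\mu^n(Q)\asymp\ell^{N+2s}\Phi(z_Q,\ell)^2,$$
uniformly in $n$.

Let $\mu$ be a weak limit of a subsequence of $\mu^n$. The ball $B_{r/2}(z)$ contains a dyadic cube of side comparable to $r$, and $B_r(z)$ is covered by a bounded number of cubes of that size. Along the subsequence,
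$$\limsup\mu^n(\overline B_{r/2}(z))\le\mu(B_r(z))\le\liminf\mu^n(B_r(z)).$$
Hence (4.2) follows from Corollary 3.3. ∎

In particular, $\mu$ is doubling: $\varrho(z,r)$ changes by a bounded factor if $r$ is halved or $z$ moves by at most $r$.

Unbounded entries act as sources at all scales. To handle them, we renormalize $\mu$ at each scale and set
$$d\mu_k(y)=\frac{1_{B_3}(y)}{\varrho(y,r_k)}\,d\mu(y),\qquad m=\sum_{k\ge0}(k+1)^{-2}\mu_k .$$
By doubling, $\mu_k$ gives mass at most $Cr_k^N$ to each ball of radius $r_k$ centred in $B_3$. So $m(\mathbb R^N)\le C$. Also by doubling,
$$\frac{\varrho(z,r_n)}{\varrho(z,r_k)}\le C(k+1)^2\,\frac{m(B_{r_n}(z))}{r_n^N}\qquad\text{for }z\in B_2,\ 0\le k\le n.\tag{4.3}$$
After a rotation, the same construction works with any $e\in S^{N-1}$ in place of $e_N$. We denote the resulting objects by $\mu_e$, $\varrho_e$ and $m_e$.

## 5. Proof of the main results

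**Proposition 5.1.** *Let $z\in B_2$, $e\in S^{N-1}$ and $1\le k_0\le n$. Let $u$ be a solution at $z$, with $B_1(z)$ possibly replaced by $B_{2r_{k_0}}(z)$. Suppose that*
$$\Omega\cap B_{2r_k}(z)\subset\{(x-z)\cdot e>-\omega_kr_k\},\qquad0\le\omega_k\le\omega_0,\qquad\text{for }k_0\le k\le n.$$
*Then, with $C'=C'(N,s,\kappa,\beta,k_0)$,*
$$\sup_{B_{r_n}(z)}|u|\le C'\mathcal N\exp\Big(C\sum_{k=k_0}^n\omega_k^\delta\Big)\,r_n^s\left(\frac{m_e(B_{r_n}(z))}{r_n^N}\right)^{1/2}.\tag{5.1}$$
*If $\beta=0$, the same holds with $\mu_e$ in place of $m_e$.*

*Proof.* Take $e=e_N$, and centre all balls at $z$. We may assume that $n\ge k_0+3$, since otherwise the estimate follows from $|u|\le\mathcal N$. Let $F$ be the exponential factor in (5.1), and put
$$S=D_{z_N}\cup(\Omega\cap B_{r_{k_0}}).$$
This set satisfies the hypothesis of Proposition 3.2, with $\omega_k=2^{k-k_0}\omega_{k_0}$ for $k<k_0$. By (2.3),
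$$\sup_{B_{r_n}}w_S\le CFr_n^{2s}\Phi(z,r_n).\tag{5.2}$$
If $\beta=0$, Lemma 2.1 gives $|u|\le C'\mathcal Nw_S$ in $B_{r_n}$. The last assertion then follows from (5.2) and (4.2).

In general, let $g=|f-Vu|1_{B_{r_{k_0}}}$ and $v_k=G_{S\cap B_{r_k}}g$. Lemma 2.1, applied to $\pm u-v_{k_0}$, gives
$$|u|\le v_{k_0}+C'\mathcal Nw_{S\cap B_{r_{k_0}}}\qquad\text{in }B_{r_{k_0+1}}.$$
By Lemma 2.4, $0\le v_k\le C'\mathcal Nr_k^{2s-\beta}$. The difference $v_k-v_{k+1}$ solves the homogeneous equation in $S\cap B_{r_{k+1}}$ and vanishes off $S$. So Lemmas 2.1 and 3.1 give
$$v_k-v_{k+1}\le C'\mathcal Nr_k^{-\beta}w_{S\cap B_{r_k}}\le C'\mathcal Nr_k^{-\beta}\frac{w_S}{\Phi(z,r_k)}\qquad\text{in }B_{r_{k+2}}.$$
Sum over $k_0\le k\le n-2$, add the bound for $v_{n-1}$, and use (5.2) and (4.2):
$$\sup_{B_{r_n}}|u|\le C'\mathcal NFr_n^{2s}\sum_{k=k_0}^nr_k^{-\beta}\frac{\Phi(z,r_n)}{\Phi(z,r_k)}\le C'\mathcal NFr_n^s\sum_{k=k_0}^nr_k^{s-\beta}\left(\frac{\varrho(z,r_n)}{\varrho(z,r_k)}\right)^{1/2}.$$
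Since $\beta<s$, the series $\sum(k+1)r_k^{s-\beta}$ converges. Thus (4.3) gives (5.1). ∎

We use the following standard facts about a finite measure $m$, see [M, Fa]. Put
$$m^*(z)=\sup_{r\le1}\frac{m(B_r(z))}{r^N},\qquad\underline d_m(z)=\liminf_{r\to0}\frac{\log m(B_r(z))}{\log r}.$$

* We have $|\{m^*>\lambda\}|\le Cm(\mathbb R^N)/\lambda$.
* The set $\{\underline d_m\le a\}$ has Hausdorff dimension at most $a$. It is empty if $a<0$.
* A Borel set of positive $m$-measure on which $\underline d_m\ge a$ has Hausdorff dimension at least $a$.

**Proof of Theorems 1.1 and 1.2.** For $n\ge1$, choose an $n^{-1/\delta}$-dense set $\mathcal D_n\subset S^{N-1}$ with at most $Cn^{(N-1)/\delta}$ elements. Define the finite measure
$$\overline m=\sum_{n\ge1}\frac1{n^2\,\#\mathcal D_n}\sum_{e\in\mathcal D_n}m_e ,$$
which depends only on $K$. Let $Z=\{z\in B_1:\overline m^*(z)=\infty\}$. This is a null set.

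Let $\Omega$ satisfy (1.3) at a point $z\in B_1$. Given $n$, pick $e\in\mathcal D_n$ with $|e-\nu|\le n^{-1/\delta}$. The hypothesis of Proposition 5.1 holds with
$$\omega_k=2\omega(2r_k)+2n^{-1/\delta},$$
for a fixed $k_0$ depending on $\omega$ and for all large $n$. The terms $n^{-1/\delta}$ contribute at most a constant to $\sum_{k\le n}\omega_k^\delta$. Hence, with $p_0=1+(N-1)/(2\delta)$,
$$\sup_{B_{r_n}(z)}|u|\le C'\mathcal N\exp\Big(C\sum_{k=k_0}^n\omega(2r_k)^\delta\Big)\,n^{p_0}\,r_n^s\left(\frac{\overline m(B_{r_n}(z))}{r_n^N}\right)^{1/2}.\tag{5.3}$$
Since $\omega(r)\to0$, the exponential is $O(r_n^{-\varepsilon})$ for every $\varepsilon>0$. It is bounded if $\omega(r)=O(r^\gamma)$. This proves (i) and (ii) for $z\notin Z$. For the last assertion of Theorem 1.1, apply Proposition 5.1 with $e=\nu$, and take $Z^\nu=\{m_\nu^*=\infty\}$.

Finally, (5.3) shows that
$$\operatorname{ord}_zu\ge s-\tfrac12\big(N-\underline d_{\overline m}(z)\big).$$
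Hence $Z_\alpha\subset\{\underline d_{\overline m}\le N-2(s-\alpha)\}$, which proves Theorem 1.2. ∎

**Proof of Theorems 1.3 and 1.4.** The map $\Psi(x)=(x',x_N+\varphi(x'))$ is bi-Lipschitz and preserves volume. It sends $\{x_N>t\}$ to $\Omega_t$, and $\zeta+re_N$ to $z+re_N$. The kernel $K(\Psi(x),\Psi(y))$ belongs to some $\mathscr K(\kappa')$, and all norms change by bounded factors. We may therefore assume that $\varphi=0$ and $z=\zeta\in B_2$, with the equation holding in $B_{4\rho}(z)$ for a fixed $\rho>0$.

Theorem 1.3 follows from Proposition 5.1 with $\omega_k=0$ and $\Lambda=(m^*)^{1/2}$. For $|x-z|$ bounded below, we use $|u|\le\mathcal N$ and $m^*\ge c$, the latter by (4.3).

Theorem 1.4(i) is contained in (4.2). For (ii), put $H=D_{z_N}$. Lemmas 2.1 and 3.1, applied to $u$ and to $w_H$, give
$$u\asymp\|u\|_{\mathcal L^1_s}\,w_{H\cap B_\rho(z)}\qquad\text{and}\qquad w_H\asymp w_{H\cap B_\rho(z)}\qquad\text{in }B_{\rho/2}(z).$$
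By (2.3), Lemma 3.1 and (4.2),
$$w_H(z+re_N)\asymp\sup_{B_r(z)}w_H\asymp r^{2s}\Phi(z,r)\asymp r^s\varrho(z,r)^{1/2}.\tag{5.4}$$
This proves (1.4). ∎

### 5.1. Proof of Theorem 1.5

All kernels below belong to $\mathscr K(1/2)$, so $c$ and $C$ depend only on $N$ and $s$. Let $P=\{x_N>0\}$ and $K_0(x,y)=|x-y|^{-N-2s}$.

*Step 1: a kernel with one bad point.* Let $\chi(x,y)=1$ if $|y|>L|x|$ or $|x|>L|y|$, and $\chi=0$ otherwise. Put $K_1=(1+\varepsilon\chi)K_0$.

The function $h=(x_N)_+^s$ is in $H^s_{loc}$ and solves $\mathcal L_{K_0}h=0$ in $P$ (see [F, Appendix 2]). Hence, in $P$,
$$\mathcal L_{K_1}h(x)=\varepsilon\int\chi(x,y)\,(h(x)-h(y))\,K_0(x,y)\,dy\le\varepsilon|x|^{-s}\big(CL^{-2s}-cL^{-s}+CL^{-N}\big).$$
The first two terms come from $|y|>L|x|$, and the third from $|y|<|x|/L$. Fix $L\ge2$ so large that $\mathcal L_{K_1}h\le-c\varepsilon|x|^{-s}$ in $P$.

In this step, torsion functions refer to $K_1$. Lemma 2.1 gives $h\le Cr_k^{-s}w_{P\cap B_{r_k}}$ in $B_{r_{k+1}}$. Let
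$$g=\sum_{k=0}^nr_k^{-s}1_{B_{r_k}}\le C|x|^{-s},\qquad v=G_{P\cap B_1}g.$$
By comparison,
$$v\ge\sum_{k=0}^nr_k^{-s}w_{P\cap B_{r_k}}\ge cnh\qquad\text{in }B_{r_{n+1}}.$$
Moreover $\int v=\int g\,w_{P\cap B_1}\le C$, and $h+c\varepsilon v$ is a subsolution in $P\cap B_1$ for small $c$. Lemma 2.1 therefore gives $w_{P\cap B_1}\ge c\varepsilon nh$ in $B_{r_{n+1}}$. Thus
$$r_n^s\,\Phi_{P\cap B_1}(0,r_n)\ge c\varepsilon n\to\infty.$$

*Step 2: stability.* Let $A$ be a large constant, depending only on $N,s$ and fixed in Step 4. Choose $r_*\in(0,1)$ with $r_*^s\Phi_{P\cap B_1}(0,r_*)>2A$ for the kernel $K_1$.

Let $w$ and $w'$ be the torsion functions of $P\cap B_1$ for $K_1$ and for another kernel $K'\in\mathscr K(1/2)$. Testing both equations with $w-w'$ gives
$$\|w-w'\|_{H^s}^2\le C\iint_{\{K'\ne K_1\}}(w(x)-w(y))^2K_0(x,y)\,dx\,dy .$$
So there is $\eta\in(0,1)$ such that
$$r_*^s\,\Phi_{P\cap B_1}(0,r_*)>A\ \text{ for }K',\qquad\text{whenever }\big|\{K'\neq K_1\}\cap(B_{1/\eta}\times B_{1/\eta})\big|\le\eta.\tag{5.5}$$
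As $K_1$ is rotation invariant, (5.5) holds for every half-space through the origin.

*Step 3: the kernel.* Let $\chi_0$ be the restriction of $\chi$ to $\{\lambda<|x|,|y|<1/\eta\}$. Choose $\lambda>0$ so small that $\chi_0=\chi$ in $B_{1/\eta}\times B_{1/\eta}$ outside a set of measure $\eta/2$. Where $\chi_0=1$, we have $\lambda\le|x-y|\le2/\eta$.

Let $M$ be a large odd integer and $\rho_j=\eta M^{-j}/4$. Set $K=(1+\varepsilon)K_0$ at those $(x,y)$ for which
$$\chi_0\Big(\frac{x-\xi}{\rho_j},\frac{y-\xi}{\rho_j}\Big)=1\qquad\text{for some }j\ge0\text{ and }\xi\in M^{-j}\mathbb Z^N.$$
Set $K=K_0$ elsewhere.

Fix $j$ and $\xi\in M^{-j}\mathbb Z^N\cap B_2$, and consider $K'(x,y)=\rho_j^{N+2s}K(\xi+\rho_jx,\xi+\rho_jy)$ on $B_{1/\eta}\times B_{1/\eta}$. Other centres of generation $j$ do not contribute there. Earlier generations do not contribute if $\lambda M>2/\eta$. Later generations contribute only where $|x-y|\le2/(\eta M)$. So (5.5) applies to $K'$ when $M$ is large.

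Fix any direction $e$, and let $H$ be the truncated half-space through $\xi$ used to define $\mu_e$. Lemma 3.1 gives $w_H\ge c\,\Phi(\xi,\rho_j)\,w_{H\cap B_{\rho_j}(\xi)}$. By scaling and (5.5),
$$\Phi(\xi,r_*\rho_j)\ge cAr_*^{-s}\Phi(\xi,\rho_j).$$
By (4.2), this means
$$\varrho_e(\xi,r_*\rho_j)\ge cA^2\varrho_e(\xi,\rho_j).\tag{5.6}$$

*Step 4: $\mu_e$ is singular.* Since $M$ is odd, the cubes $Q=\xi+M^{-j}[-\frac12,\frac12)^N$ form a nested grid. Let $Q\subset B_2$, and let $Q_i$ be its $M^N$ children.

Suppose that the masses $\mu_e(Q_i)$ were all within a factor $2$ of each other. Then $\varrho_e(\xi,t)$ would vary by at most a dimensional factor for $2\sqrt NM^{-j-1}\le t\le M^{-j}/2$. For large $M$, this range contains $r_*\rho_j$ and $\rho_j$. We fix $A$ so large that this contradicts (5.6).

So two children have masses in ratio at least $2$. The Cauchy–Schwarz inequality is then strict, and by compactness there is $\theta=\theta(M,N)\in(0,1)$ such that
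$$\sum_i\sqrt{\mu_e(Q_i)\,|Q_i|}\le\theta\sqrt{\mu_e(Q)\,|Q|}.$$
Let $U$ be the union of the cubes of generation $1$ that meet $B_1$. Let $\Theta_j(z)=\mu_e(Q)/|Q|$, where $Q$ is the cube of generation $j$ containing $z$. Iterating, we get
$$\int_U\Theta_j^{1/2}\,dz=\int_U\Theta_j^{-1/2}\,d\mu_e\le C\theta^{j-1}.$$
Multiply by $\theta^{-j/2}$ and sum over $j$. Define $\sigma>0$ by $\theta=M^{-2\sigma}$; it does not depend on $e$. Using doubling, we obtain, for $z\in B_1$ and $r\le1$,
$$\varrho_e(z,r)\le C_zr^{2\sigma}\ \text{ for a.e. }z,\qquad\varrho_e(z,r)\ge c_zr^{-2\sigma}\ \text{ for }\mu_e\text{-a.e. }z.\tag{5.7}$$

*Step 5: conclusion.* Almost every $z$ satisfies the first estimate in (5.7) for all $e$ in a countable dense set. Apply the case $\beta=0$ of Proposition 5.1 with such an $e$ close to $\nu$. It gives
$$\operatorname{ord}_zu\ge s+\sigma-C|e-\nu|^\delta.$$
Letting $e\to\nu$ proves (i).

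For (ii), take $\mu=\mu_{e_N}$, and let $a$ be the $\mu$-essential supremum of $\underline d_\mu$ on $B_1$. By (5.7), $a\le N-2\sigma$. The set $Y=\{z\in B_1:\underline d_\mu(z)\le a\}$ has full $\mu$-measure in $B_1$, so $\dim_HY\ge a$.

Put $\alpha=s-(N-a)/2<s$. For $z\in Y$, (5.4) gives
$$\operatorname{ord}_zw_{D_{z_N}}=s-\tfrac12\big(N-\underline d_\mu(z)\big)\le\alpha.$$
Thus $Y\subset Z_\alpha$, and $\alpha\ge\delta>0$ by Lemma 2.3. Together with Theorem 1.2, this gives $\dim_HZ_\alpha=a=N-2(s-\alpha)$. ∎

## 6. Appendix: some technical results

**Proof of Lemma 2.1.** By scaling, take $z=0$ and $r=1$. Put $\Gamma=a+I(v;0,1)$.

*Step 1.* We first prove the lemma with $\Gamma+\|v_+\|_{L^2(B_1)}$ in place of $\Gamma$, and we normalize this quantity to be $1$. Let
$$U=\big(v-(M+1)w_{S\cap B_1}\big)_+\le v_+ .$$
We show that $U=0$ in $B_{1/2}$ if $M$ is large.

For every $\eta\in C_c^\infty(B_1)$, the function $U\eta^2$ is an admissible test function, and $\mathcal E(U,U\eta^2)\le-M\int U\eta^2$. Put
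$$R_k=\tfrac12+2^{-k-1},\qquad X_k=\int_{B_{R_k}}U^2,\qquad Y_k=\int_{B_{R_k}}U.$$
Let $\eta_k$ be a cutoff equal to $1$ on $B_{R_{k+1}}$ and supported in $B_{R_k-2^{-k-3}}$, with $|\nabla\eta_k|\le C2^k$. For $j<k$, the shell $B_{R_j}\setminus B_{R_{j+1}}$ is at distance at least $2^{-j-4}$ from this support. Hence (4.1) gives
$$\mathcal E(U\eta_k,U\eta_k)+M\int U\eta_k^2\le C4^kX_k+C\Big(1+\sum_{j<k}2^{j(N+2)}Y_j\Big)\int U\eta_k^2 .$$
We claim that, for suitable $A$ and $M$,
$$X_k\le A^{1-k},\qquad Y_k\le|B_1|^{1/2}\,2^{-k(N+3)}\qquad\text{for all }k.$$
Both bounds hold for $k=0$, and the first also holds for $k=1$. Suppose that they hold up to $k$. Then the sum over $j$ is bounded, so for large $M$,
$$\mathcal E(U\eta_k,U\eta_k)+\tfrac M2Y_{k+1}\le C4^kA^{1-k}.\tag{6.1}$$
This gives the bound on $Y_{k+1}$, provided $A\ge2^{N+5}$ and $M$ is large in terms of $A$.

For $k\ge1$ we use the fractional Nash inequality
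$$\|\psi\|_2^2\le C\,\mathcal E(\psi,\psi)^\vartheta\,\|\psi\|_1^{2-2\vartheta},\qquad\vartheta=\frac N{N+2s}.$$
Take $\psi=U\eta_k$, and use (6.1) for $k$ and for $k-1$. We obtain
$$X_{k+1}\le CM^{2\vartheta-2}(4^kA^{2-k})^{2-\vartheta}.$$
This is at most $A^{-k}$ if $A^{1-\vartheta}\ge16$ and $M$ is large. The claim follows, and so $U=0$ in $B_{1/2}$.

*Step 2.* Let $F(t)=\sup_{B_t}v_+$. For $t<t'\le1$, apply Step 1 and (2.2) in the balls of radius $t'-t$ centred in $B_t$. Since $\|v_+\|^2_{L^2(B_{t'})}\le C\Gamma F(t')$, Young's inequality gives
$$F(t)\le\tfrac12F(t')+C(t'-t)^{-N}\Gamma.$$
The standard iteration lemma [Gi, Lemma 6.1] yields $F(7/8)\le C\Gamma$. Now apply Step 1 in the balls $B_{1/4}(x)$ with $x\in B_{1/2}$, and use $w_{S\cap B_{1/4}(x)}\le w_{S\cap B_1}$. ∎

**Proof of Lemma 2.3.** Take $\xi=0$, $R=1$ and $w=w_{P\cap B_1}$. We show by induction that $w\le a_k:=A4^{-k\delta}$ in $B_{4^{-k}}$. For $k=0$ this is (2.2), if $A$ is large.

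Assume it up to $k$. Put $r=4^{-k}$, $b=c_1a_kr^{-2s}$ and
$$g=w-a_k+bw_{B_{r/2}}.$$
For small $c_1$ we have $bw_{B_{r/2}}\le a_k$. Then $\psi=g_+1_{B_r}$ belongs to $X(P\cap B_{r/2})$, and
$$(1+b)\int\psi=\mathcal E(g,\psi)\ge\mathcal E(\psi,\psi)+\int\psi(x)\Big(\int g_-(y)K(x,y)\,dy-\int_{B_r^c}g_+(y)K(x,y)\,dy\Big)dx .$$
We have $g_-=a_k$ on $B_r\setminus(B_{r/2}\cup P)$, and $g_+\le(4^{i\delta}-1)a_k$ on $B_{4^ir}\setminus B_r$. So the bracket is at least
$$a_kr^{-2s}\Big(c-C\sum_{i\ge1}(4^{i\delta}-1)4^{-2si}\Big)\ge\tfrac c2\,a_kr^{-2s}$$
for small $\delta$. Note that $a_kr^{-2s}\ge A$. For $c_1$ small and $A$ large, the bracket therefore exceeds $1+b$, and so $\psi=0$.

By (2.3), $w\le(1-c_2)a_k$ in $B_{r/4}$, with $c_2>0$ independent of $\delta$. It remains to decrease $\delta$ so that $4^{-\delta}\ge1-c_2$. ∎

**Proof of Lemma 2.4.** Let $\|g\|_{\mathcal M_\beta}\le1$, and suppose first that $g$ is bounded. Fix $x\in B_\rho(z)$. Put $\rho_k=2^{1-k}\rho$ and $v_k=G_{S\cap B_{\rho_k}(x)}g$, so that $v_0=v$. By (2.2),
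$$\int v_k=\int g\,w_{S\cap B_{\rho_k}(x)}\le C\rho_k^{N+2s-\beta}.$$
Lemma 2.1 then gives $v_k-v_{k+1}\le C\rho_k^{2s-\beta}$ in $B_{\rho_{k+2}}(x)$. Also $\|v_k\|_\infty\le C\rho_k^{2s}\|g\|_\infty\to0$. Summing over $k$ gives the bound.

For general $g$, apply this to $g_j=\min(g,j)$. The functions $G_Sg_j$ increase and are uniformly bounded. Their energies $\int g_j\,G_Sg_j$ are also bounded. Their limit is the required solution. ∎
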